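\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\AGaL}{A\Gamma L}
\DeclareMathOperator{\GaL}{\Gamma L}
\DeclareMathOperator{\GP}{GP}
\DeclareMathOperator{\WL}{WL}
\DeclareMathOperator{\Cay}{Cay}

\begin{document}

\title[The WL-dimension of generalized Paley graphs]{Generalized Paley graphs of Weisfeiler--Leman dimension at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the generalized Paley graph of order $q$ and degree $(q-1)/k$. It is proved that the Weisfeiler--Leman dimension of $X$ is at most $3$ if $q\ge k^{47}$, apart from finitely many graphs. The bound $3$ is best possible. In particular, all but finitely many Van Lint--Schrijver graphs have dimension exactly $3$, which answers a question of Ponomarenko. Under the weaker condition $q\ge(3k)^4$, the dimension is at most $4$ and $\aut(X)\le\AGaL(1,q)$.
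\end{abstract}

\maketitle

\section{Introduction}

Two basic questions about a highly symmetric graph are what its automorphisms are, and which invariants determine it among all graphs. For the Paley graphs both have satisfactory answers. By the theorems of Carlitz and McConnel, all automorphisms are semilinear affine maps of the underlying field, see~\cite{Jones}. By a theorem of Ponomarenko~\cite{P20}, the $3$-dimensional Weisfeiler--Leman algorithm identifies every Paley graph, with at most six exceptions. We show that the same algorithm identifies the generalized Paley graphs whose index is bounded by a fixed power of the order.

Let $\F$ be a field of order $q=p^d$, and let $M$ be a subgroup of index $k\ge2$ in $\F^\times$ with $-1\in M$. The \emph{generalized Paley graph} $X=\GP(q,\frac{q-1}{k})$ is the Cayley graph of the additive group of $\F$ with connection set $M$. Lim and Praeger~\cite{LP} showed that $\aut(X)$ is an affine group unless $X$ is disconnected or a Hamming graph, and gave a sufficient condition for the inclusion
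\begin{equation}\label{incl}
\aut(X)\le\AGaL(1,q).
\end{equation}
The \emph{Weisfeiler--Leman dimension} (WL-dimension) of a graph is the least $n$ such that the $n$-dimensional Weisfeiler--Leman algorithm ($n$-dim WL) distinguishes it from every graph not isomorphic to it. Our starting point is the paper~\cite{P25}, in which Ponomarenko proved that \eqref{incl} holds and the WL-dimension of $X$ is at most $5$, provided that
$$
\sqrt q>10(2k^2+k)\,2^{k^2+2k}.
$$
Our first theorem replaces this condition by a polynomial one and lowers the dimension by one.

\begin{theorem}\label{main1}
Let $X=\GP(q,\frac{q-1}{k})$, where $q\ge(3k)^4$. Then inclusion~\eqref{incl} holds, and the WL-dimension of $X$ is at most $4$.
\end{theorem}

Inclusion~\eqref{incl} fails for infinitely many graphs with $q=(k-1)^4$ (Remark~\ref{sharp}), so for this inclusion the exponent $4$ is optimal. Feng, Hollmann, Li and Xiang~\cite{FHLX} have recently used the classification of finite simple groups to describe all groups $M$ preserved by a linear map that is not semilinear over the field generated by $M$. Together with~\cite{LP}, this in principle decides when \eqref{incl} holds. For that part of Theorem~\ref{main1} we therefore claim only a short direct proof, which uses neither of these two results. The main result of the paper is the following.

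\begin{theorem}\label{main2}
There is an absolute constant $q_0$ such that the WL-dimension of $\GP(q,\frac{q-1}{k})$ is at most $3$ whenever $q\ge\max\{q_0,k^{47}\}$.
\end{theorem}

The closest earlier result is the $2$-separability of cyclotomic schemes~\cite{P20}. It applies when all $k$ cosets of $M$ are given as colors, and so it covers the case $k=2$. For $k>2$, the graph shows only one coset, and its coherent configuration may have rank $3$ however large $k$ is. The isomorphism problem for another class of Cayley graphs, the strongly regular direction graphs, is the subject of the very recent preprint~\cite{MPY}; we have not seen its text and attempt no comparison.

As in~\cite{P25}, and as in~\cite{MK} for the Paley graphs, we study the neighborhood $M$ of zero by means of the theory of circulant schemes~\cite{EP03}. A single character sum estimate shows that every circulant scheme on $M$ compatible with the graph is normal (Section~\ref{sec:dist}). This gives Theorem~\ref{main1}. It also shows that the $3$-dim WL colors of the triples $(0,1,x)$, $x\in M$, are the orbits of a group $K\le\aut(M)$. Theorem~\ref{main2} requires us to determine $K$, and this is done in three steps:
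\begin{enumerate}
\item[(a)] $K$ is small, because it leaves invariant many almost orthogonal functions;
\item[(b)] for small $K$, stability of the coloring forces $(1-y)^j=1-y^j$ for every $j\in K$ and almost all common neighbors $y$ of $0$ and $1$;
\item[(c)] a power map with this property comes from an automorphism of $\F$.
\end{enumerate}
After that, a separability theorem from~\cite{P20} becomes applicable. We do not expect the exponent $47$ to be optimal.

The number $3$, on the other hand, cannot be lowered for any $k\ge3$. (For $k=2$, see~\cite{P20}.)

\begin{theorem}\label{main3}
There is an absolute constant $q_1$ with the following property. If $k\ge3$, $-1$ is a power of $p$ modulo $k$, and $q\ge\max\{q_1,k^{47}\}$, then the WL-dimension of $\GP(q,\frac{q-1}{k})$ equals $3$.
\end{theorem}

The \emph{Van Lint--Schrijver graphs}~\cite{VLS} are the generalized Paley graphs in which $k$ is an odd prime and $p$ is a primitive root modulo $k$. According to \cite[Corollary~1.3]{P25}, for fixed $p$ and $k$ and large $q$ their WL-dimension is $3$, $4$ or $5$, and the exact value is posed there as an open question. We answer it without fixing $p$ or $k$.

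\begin{corollary}\label{vls}
All but finitely many Van Lint--Schrijver graphs have WL-dimension exactly $3$.
\end{corollary}

\section{Graphs and coherent configurations}

This section fixes terminology. A general reference is~\cite{CP}.

\subsection{Notation}
Throughout, $\F$, $q=p^d$, $k$, $M$ and $X$ are as in the introduction. We put
$$
m=|M|=\frac{q-1}{k},\qquad D=\{x\in M:\ 1-x\in M\}.
$$
Thus $D$ is the set of common neighbors of $0$ and $1$. It is preserved by the maps $x\mapsto1-x$ and $x\mapsto1/x$. The subgraph induced on $M$ is denoted by $X_M$. Automorphisms of the cyclic group $M$ are written as $x\mapsto x^j$, where $j$ is a unit modulo~$m$. Each of them fixes $-1$.

\subsection{Basic definitions}
A \emph{coherent configuration} $\cX$ on a finite set $\Omega$ is a partition of $\Omega^2$ into \emph{basis relations} with three properties: the diagonal is a union of basis relations; the converse of a basis relation is a basis relation; and for basis relations $r,s,t$, the number $c_{rs}^t$ of points $\gamma$ with $(\alpha,\gamma)\in r$ and $(\gamma,\beta)\in s$ is the same for all $(\alpha,\beta)\in t$. We put $\alpha s=\{\beta:(\alpha,\beta)\in s\}$.

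A \emph{fiber} is a set whose diagonal is a basis relation, and a \emph{scheme} is a coherent configuration with one fiber. The restriction of $\cX$ to a union $\Delta$ of fibers is denoted by $\cX_\Delta$. A coherent configuration refining $\cX$ is an \emph{extension} of $\cX$. The coarsest extension with fiber $\{\alpha\}$ is denoted by $\cX_\alpha$. For a graph $Y$, we write $\WL(Y)$ for the coarsest coherent configuration in which the edge set is a union of basis relations. Its automorphism group, that is, the group of permutations preserving each basis relation, is $\aut(Y)$.

An \emph{algebraic isomorphism} between coherent configurations is a bijection between their basis relations that preserves the numbers $c_{rs}^t$. If every algebraic isomorphism from $\cX$ is induced by a bijection of points, then $\cX$ is \emph{separable}.

Let $C(\F)$ be the scheme on $\F^\times$ in which $(u,v)$ and $(u',v')$ lie in the same basis relation exactly when $v/u$ and $v'/u'$ are conjugate under $\aut(\F)$.

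\begin{theorem}[{\cite[Theorem~1.2]{P20}}]\label{sep}
If $q>2^{20}$, then every extension of $C(\F)$ is separable.
\end{theorem}

\subsection{The Weisfeiler--Leman algorithm}\label{sec:wl}
Let $n\ge2$, and apply the $n$-dim WL to two graphs, possibly equal, with vertex sets $\Omega$ and $\Omega'$. For $\alpha\in\Omega^n$ and $\alpha'\in(\Omega')^n$, write $\alpha\equiv\alpha'$ if the two tuples get the same stable color. The graphs are not distinguished if every color occurs equally often in both. Automorphisms preserve colors. We use the following standard consequences of $\alpha\equiv\alpha'$, see~\cite{CFI,CRP}:
\begin{enumerate}
\item[(W1)] $\alpha_i\mapsto\alpha_i'$ is a well-defined isomorphism of induced subgraphs;
\item[(W2)] $(\alpha_{\pi(1)},\dots,\alpha_{\pi(n)})\equiv(\alpha'_{\pi(1)},\dots,\alpha'_{\pi(n)})$ for every map $\pi$ of $\{1,\dots,n\}$ to itself;
\item[(W3)] there is a bijection $\beta\mapsto\beta'$ from $\Omega$ to $\Omega'$ such that, for all $\beta$ and $i$, replacing $\alpha_i$ by $\beta$ and $\alpha'_i$ by $\beta'$ gives equivalent tuples.
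\end{enumerate}

For $\mu\in\Omega^{n-2}$, the \emph{residue} at $\mu$ is the partition of the pairs $(\beta,\gamma)\in\Omega^2$ by the color of $(\mu,\beta,\gamma)$. By (W1)--(W3), it is a coherent configuration in which the edge set is a union of basis relations and each entry of $\mu$ forms a fiber. If the two graphs are not distinguished, then $(\mu,\beta,\gamma)$ is equivalent to some tuple $(\mu',\beta',\gamma')$ of the second graph. By (W3), the residues at $\mu$ and $\mu'$ then carry the same colors, and matching the colors is an algebraic isomorphism.

\section{Normal circulant schemes}

A scheme $\cX$ on a cyclic group $G$ is \emph{circulant} if the multiplications by elements of $G$ are automorphisms of $\cX$. It is \emph{normal} if they form a normal subgroup of $\aut(\cX)$. The \emph{basic sets} of $\cX$ are the sets $1s$, where $s$ is a basis relation. We need the following results of Evdokimov and Ponomarenko \cite[Theorem~6.1, Corollaries~5.5, 6.2, 6.4]{EP03}; see also \cite[Theorems~4.1, 4.2]{EP13}.

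\begin{theorem}\label{circ}
Let $\cX$ be a circulant scheme on $G$.
\begin{enumerate}
\item Either there are subgroups $1<L\le U<G$ such that every basic set meeting $G\setminus U$ is a union of $L$-cosets, or $G$ is a direct product of subgroups and $\cX$ is the corresponding tensor product of a normal circulant scheme and schemes of rank $2$.
\item If $\cX$ is normal, then its basic sets are the orbits of a subgroup of $\aut(G)$.
\item If $\cX$ is normal, then there is $\beta\in G$ such that $|\beta s|\le1$ for all basis relations $s$ of $\cX_1$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{nonnormal}
Let $\cX$ be a non-normal circulant scheme on $G$. Then there are $U\le G$ and $\ell\in G\setminus\{1\}$ such that the set $W=G\setminus(U\cup\ell^{-1}U)$ has at least $|G|/2$ elements, and $x$ and $\ell x$ lie in the same basic set for every $x\in W$.
\end{lemma}

\begin{proof}
In the first case of Theorem~\ref{circ}(1), take any $\ell\in L\setminus\{1\}$. Then $W=G\setminus U$, and the claim is clear.

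Consider the second case. The automorphism group of a tensor product is the direct product of the automorphism groups of the factors, and a scheme of rank $2$ on at most three points is normal. Hence some factor has rank $2$ and is defined on a subgroup $G_1$ of order at least $4$. Write $G=G_1\times U$ accordingly and take $\ell\in G_1\setminus\{1\}$. Then $|W|=|G|(1-2/|G_1|)\ge|G|/2$. For $x\in W$, both $x$ and $\ell x$ belong to $(G_1\setminus\{1\})u$ for some $u\in U$, and this set is contained in a basic set.
\end{proof}

\section{The Weil theorem}

All characters of $\F^\times$, including the trivial one, are extended to $\F$ by $\chi(0)=0$. We use the Weil bound in the following form.

\begin{theorem}\label{weil}
Let $\chi_1,\dots,\chi_t$ be characters of $\F^\times$. Let $g_1,\dots,g_t\in\F[x]$ be nonzero polynomials whose product has at most $n$ distinct roots in the algebraic closure of $\F$. Suppose that for some $i$ the character $\chi_i$ is nontrivial and some root of $g_i$ is a simple root of $g_1\cdots g_t$. Then
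$$
\Bigl|\sum_{x\in\F}\chi_1(g_1(x))\cdots\chi_t(g_t(x))\Bigr|\le(n-1)\sqrt q.
$$
\end{theorem}

This is \cite[Theorem~5.41]{LN} applied to a character $\chi$ of order $q-1$ and the polynomial $\prod g_i^{e_i}$, where $\chi_i=\chi^{e_i}$ and $1\le e_i\le q-1$.

The indicator function of $M$ equals $\frac1k\sum_\psi\psi$, where $\psi$ runs over the $k$ characters trivial on $M$. We shall also use the function
\begin{equation}\label{deff}
f=\frac1k\sum_{\psi\ne1}\psi .
\end{equation}
It takes the value $0$ at $0$, the value $1-1/k$ on $M$, and the value $-1/k$ elsewhere. Fix a nontrivial additive character $\theta$ of $\F$.

\begin{lemma}\label{sums}
Let $z\in\F^\times$, and let $\chi$ be a nontrivial character of $M$. Then
$$
\Bigl||M\cap(z+M)|-\frac q{k^2}\Bigr|\le2\sqrt q,\qquad
\Bigl|\sum_{y\in D}\chi(y)\Bigr|\le\sqrt q,\qquad
\Bigl|\sum_{x\in M}\theta(zx)\Bigr|\le\sqrt q.
$$
\end{lemma}

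\begin{proof}
The number $|M\cap(z+M)|$ is the mean of the $k^2$ sums $\sum_x\psi(x)\psi'(x-z)$. One of them equals $q-2$, and the others have modulus at most $\sqrt q$ by Theorem~\ref{weil}. After extending $\chi$ to $\F^\times$, the second sum is the mean of the sums $\sum_y(\chi\psi)(y)\psi'(y-1)$, and $\chi\psi$ is never trivial. The third sum is a mean of Gauss sums.
\end{proof}

\section{Distinguishing vertices in generalized Paley graphs}\label{sec:dist}

Following~\cite{P25}, we say that a vertex \emph{distinguishes} $z$ and $z'$ if exactly one of them is its neighbor. For $W\subseteq\F^\times$, expand the indicator function of $W$ in the characters of $\F^\times$, and let $\|W\|$ be the sum of the absolute values of the coefficients. If $W$ is a coset of a subgroup, then $\|W\|=1$.

\begin{lemma}\label{dist}
Let $W\subseteq\F^\times$, and let $z,z'\in\F^\times\setminus W$ be distinct. If no vertex of $W$ distinguishes $z$ and $z'$, then $|W|\le(3k-4)\|W\|\sqrt q$.
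\end{lemma}

\begin{proof}
On $\F^\times$ we have $f^2=(1-2/k)f+(k-1)/k^2$. Since $f(x-z)=f(x-z')$ for $x\in W$, it follows that
$$
\frac{k-1}{k^2}|W|=\sum_{x\in W}f(x-z)f(x-z')-\Bigl(1-\frac2k\Bigr)\sum_{x\in W}f(x-z).
$$
Expand $f$ and the indicator of $W$ in characters, and apply Theorem~\ref{weil} to the polynomials $x$, $x-z$, $x-z'$. The right-hand side is at most
$$
\Bigl(2\Bigl(1-\frac1k\Bigr)^2+\Bigl(1-\frac2k\Bigr)\Bigl(1-\frac1k\Bigr)\Bigr)\|W\|\sqrt q
=\frac{(k-1)(3k-4)}{k^2}\|W\|\sqrt q.
$$
Dividing by $(k-1)/k^2$ gives the claim.
\end{proof}

\begin{lemma}\label{normal}
Let $q\ge(3k)^4$. Then
\begin{enumerate}
\item any two distinct vertices in $\F^\times\setminus M$ are distinguished by a vertex of $M$;
\item every circulant scheme on $M$ in which $D$ is a union of basic sets is normal.
\end{enumerate}
\end{lemma}

\begin{proof}
From $\sqrt q\ge9k^2$ we get $3k(3k-4)\sqrt q\le q-12k\sqrt q<q-1$, that is,
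\begin{equation}\label{mlarge}
m>3(3k-4)\sqrt q.
\end{equation}
Statement (1) now follows from Lemma~\ref{dist} with $W=M$.

Suppose that (2) fails, and take $U$, $\ell$, $W$ from Lemma~\ref{nonnormal}. For $x\in W$ we have $x\in D$ if and only if $\ell x\in D$. Thus no vertex of $W$ distinguishes $1$ and $\ell^{-1}$, and neither of these two vertices lies in $W$.

Put $n=|M:U|$ and $\rho=|W|/m$, so that $\rho\ge1/2$ and $n(1-\rho)\le2$. Expand the indicator of $W$ in the $n$ characters of $M/U$. The coefficient of the trivial character is $\rho$, and the squared moduli of the others sum to $\rho(1-\rho)$. A character of $M$, extended by zero, is the mean of its $k$ extensions to $\F^\times$. Hence, by the Cauchy--Schwarz inequality,
$$
\|W\|\le\rho+\sqrt{n\rho(1-\rho)}\le\rho+\sqrt{2\rho}\le3\rho.
$$
Lemma~\ref{dist} gives $\rho m\le3\rho(3k-4)\sqrt q$, contrary to~\eqref{mlarge}.
\end{proof}

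By a \emph{multiplier} we mean an element $j\in\aut(M)$ with $D^j=D$.

\begin{lemma}\label{fix}
A multiplier $j\ne1$ fixes at most $3k\sqrt q$ elements of $M$.
\end{lemma}

\begin{proof}
The fixed elements form a subgroup $U<M$. Let $W\ne U$ be a coset of $U$ in $M$. There is $\ell\in M\setminus\{1\}$ such that $x^j=\ell x$ for all $x\in W$. We have $1\notin W$, and also $\ell^{-1}\notin W$, since otherwise $(\ell^{-1})^j=1$. As $j$ preserves $D$, no vertex of $W$ distinguishes $1$ and $\ell^{-1}$. Apply Lemma~\ref{dist}.
\end{proof}

\section{Multipliers}\label{sec:mult}

In this section $k^{47}\le q$ and $q$ is sufficiently large. The symbols $O$ and $o$ refer to $q\to\infty$ and are uniform in all other parameters. By Lemma~\ref{sums}, $|D|=(1+o(1))q/k^2$.

\subsection{Groups of multipliers are small}
The next lemma uses the standard fact that almost orthogonal vectors span a space of large dimension (see, e.g.,~\cite{Alon}).

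\begin{lemma}\label{small}
Let $H$ be a group of multipliers that fixes an element $z\in M$ of order $e$. Then
$$
|H|\le q^{o(1)}\bigl(k^9+k^{17/3}q^{1/3}e^{-4/3}\bigr).
$$
\end{lemma}

\begin{proof}
We estimate the number $R$ of orbits of $H$ on $M$ from both sides. Let $e'$ divide $m$. The group $\aut(M)$ is transitive on the $\varphi(e')$ elements of order $e'$, with stabilizers of order $\varphi(m)/\varphi(e')$. So $H$ has at most $\varphi(m)/|H|$ orbits on these elements. Since $m$ has $q^{o(1)}$ divisors,
\begin{equation}\label{orbits}
R\le q^{o(1)}m/|H|.
\end{equation}

Put $N=\max\{23,\,(q/(k^{10}e^4))^{1/6}\}$. Let $\cP$ be the set of polynomials $\zeta x^a-1$, where $\zeta\in\langle z\rangle$ and $a\ne p$ is a prime with $11\le a\le N$. Each of them has at least $11$ roots, all simple and nonzero. Two of them with the same $a$ have no common root. Two with exponents $a\ne a'$ have at most one, because the ratio of two common roots has order dividing both $a$ and $a'$. Consequently:
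\begin{enumerate}
\item[$(*)$] among any eight or fewer members of $\cP$, each has a simple root that is not a root of the others.
\end{enumerate}
Let $L$ be the number of $4$-subsets of $\cP$. We have $|\cP|\ge4$, and Chebyshev's estimate for the number of primes gives $1/L=O((\log q)^4/(eN)^4)$.

For a $4$-subset $A\subseteq\cP$, define a real function on $M$ by
$$
\Phi_A(x)=\prod_{g\in A}f(g(x)),
$$
with $f$ as in~\eqref{deff}. The function $u\mapsto f(u-1)$ on $M$ is invariant under all multipliers, and $\zeta(x^j)^a=(\zeta x^a)^j$ for $j\in H$. Thus $\Phi_A$ is constant on the orbits of $H$, and these functions span a space of dimension at most $R$.

Let $A\ne A'$. In the sum $\sum_{x\in M}\Phi_A(x)\Phi_{A'}(x)$, expand the indicator of $M$ and all eight factors $f$ in characters. The absolute values of the coefficients sum to at most $1$. In each term, a fixed polynomial from $A\setminus A'$ occurs exactly once, and with a nontrivial character. By $(*)$ and Theorem~\ref{weil},
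$$
\Bigl|\sum_{x\in M}\Phi_A(x)\Phi_{A'}(x)\Bigr|\le8N\sqrt q.
$$
Similarly, the number of $x\in M$ such that $g(x)\in M$ for all $g\in A$ is a mean of $k^5$ character sums. One of them is at least $q-4N-1$, and the others have modulus at most $4N\sqrt q$. As $Nk^5=o(\sqrt q)$, this number is at least $q/(2k^5)$. For each such $x$ we have $\Phi_A(x)\ge2^{-4}$, whence
$$
\sum_{x\in M}\Phi_A(x)^2\ge2^{-9}q/k^5.
$$

Scale the functions $\Phi_A$ to unit length, and let $\Gamma$ be their Gram matrix. Its off-diagonal entries have modulus at most $\varepsilon=2^{12}k^5N/\sqrt q$. The Cauchy--Schwarz inequality for the nonzero eigenvalues of $\Gamma$ gives
$$
L^2=(\operatorname{tr}\Gamma)^2\le R\operatorname{tr}(\Gamma^2)\le R(L+L^2\varepsilon^2).
$$
By the choice of $N$ we have $(eN)^{-4}\le k^{10}N^2/q$. Therefore
$$
1/R\le1/L+\varepsilon^2\le q^{o(1)}k^{10}N^2/q.
$$
Together with~\eqref{orbits}, this yields $|H|\le q^{o(1)}k^9N^2$, which is the required bound.
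\end{proof}

Let $K$ be a group of multipliers. Call a pair $(x,y)\in M^2$ \emph{rigid} if the equality $y^a/x=(y/x)^b$ with $a,b\in K$ holds only for $a=b=1$. If $(x,y)$ is rigid and $j\in K$, then
\begin{equation}\label{rigid}
y'\in y^K\ \text{ and }\ y'/x^j\in(y/x)^K\quad\Longrightarrow\quad y'=y^j,
\end{equation}
as one sees by applying the automorphism inverse to $j$.

\begin{lemma}\label{fewbad}
The number of non-rigid pairs is $o(|D|^2/k)$.
\end{lemma}

\begin{proof}
For given $a,b$, the pairs with $y^a/x=(y/x)^b$ form the kernel of the homomorphism $(x,y)\mapsto x^{b-1}y^{a-b}$. This kernel has order $m\cdot\gcd(a-1,b-1,m)$, and the second factor is the number of elements of $M$ fixed by both $a$ and $b$. Summing over $(a,b)\ne(1,1)$, we find that there are at most $mB$ non-rigid pairs, where
$$
B=\sum_{z\in M}(|K_z|^2-1)
$$
and $K_z$ is the stabilizer of $z$. By Lemma~\ref{fix}, only elements of order $e\le3k\sqrt q$ contribute to $B$. There are at most $e$ elements of order $e$, and $q^{o(1)}$ possible orders. So Lemma~\ref{small} gives
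$$
B\le q^{o(1)}\bigl(k^{19}q^{1/2}+k^{34/3}q^{2/3}\bigr).
$$
It follows that
$$
\frac{mB}{|D|^2/k}=O\Bigl(\frac{k^4B}{q}\Bigr)\le q^{o(1)}\Bigl(\Bigl(\frac{k^{46}}{q}\Bigr)^{1/2}+\Bigl(\frac{k^{46}}{q}\Bigr)^{1/3}\Bigr).
$$
This tends to zero, because $k^{46}/q\le q^{-1/47}$.
\end{proof}

\subsection{Almost additive power maps}
The use of the third moment in the next proof is borrowed from the Fourier analysis of linearity testing~\cite{BCHKS}.

\begin{lemma}\label{additive}
Let $j\in\aut(M)$, and suppose that $(1-y)^j=1-y^j$ for all but $\delta|D|$ elements $y\in D$, where $\delta=o(1/k)$. Then $j$ is the restriction to $M$ of an automorphism of $\F$.
\end{lemma}

\begin{proof}
For $\xi=(a,b)\in\F^2$ and $x\in M$, put
$$
h_\xi(x)=\theta(ax+bx^j),\qquad\mu(\xi)=\frac1m\sum_{x\in M}h_\xi(x).
$$
The number $\mu(\xi)$ is real, since $h_\xi(-x)=\overline{h_\xi(x)}$. We first show that it is close to $0$ or to $1$.

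Let $I$ be the mean of $h_\xi(x)\overline{h_\xi(xy)}$ over $x\in M$ and $y\in D$. If $(1-y)^j=1-y^j$, then this product equals $h_\xi(x(1-y))$. Hence $|I-\mu(\xi)|\le2\delta$. On the other hand, write $h_\xi=\sum_\chi c_\chi\chi$, where $\chi$ runs over the characters of $M$. Then $c_1=\mu(\xi)$, $\sum|c_\chi|^2=1$, and
$$
I=\sum_\chi|c_\chi|^2\,\frac1{|D|}\sum_{y\in D}\overline{\chi(y)}.
$$
By Lemma~\ref{sums}, $|I-\mu(\xi)^2|\le\sqrt q/|D|$. Thus $|\mu(\xi)(1-\mu(\xi))|\le\eta$, where $\eta=2\delta+\sqrt q/|D|=o(1/k)$. Putting $Z=\{\xi:\mu(\xi)>1/2\}$, we obtain
\begin{equation}\label{gap}
\mu(\xi)\ge1-2\eta\quad(\xi\in Z),\qquad|\mu(\xi)|\le2\eta\quad(\xi\notin Z).
\end{equation}

The set $Z$ is a subgroup of $\F^2$. Indeed, the mean of $|1-h_\xi|^2$ equals $2-2\mu(\xi)$, and $|1-h_{\xi+\xi'}|\le|1-h_\xi|+|1-h_{\xi'}|$. So $\mu(\xi+\xi')\ge1-8\eta>1/2$ for $\xi,\xi'\in Z$.

Next, $Z\ne0$. By the orthogonality relations, $\sum_\xi\mu(\xi)^2=q^2/m$ and
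$$
\sum_\xi\mu(\xi)^3=\frac{q^2}{m^3}\,\bigl|\{(u,v,w)\in M^3:\ u=v+w,\ u^j=v^j+w^j\}\bigr|.
$$
The triples $(x,xy,x(1-y))$ show that the last sum is at least
$$
(1-\delta)\frac{q^2|D|}{m^2}=(1+o(1))\frac{q^2}{km}.
$$
If $Z=0$, then by~\eqref{gap} it is at most $1+2\eta q^2/m=o(q^2/(km))$, a contradiction.

By the third estimate of Lemma~\ref{sums}, both coordinates of a nonzero element $(a,b)\in Z$ are nonzero. Let $w$ generate $M$, and let $P$ be its minimal polynomial over $\F_p$. The function $\mu$, and hence the $\F_p$-subspace $Z$, is invariant under the map $(a,b)\mapsto(aw,bw^j)$. So $Z$ contains $(aP(w),bP(w^j))=(0,bP(w^j))$. It follows that $P(w^j)=0$, that is, $w^j$ is conjugate to $w$ under $\aut(\F)$.
\end{proof}

\section{Proof of the main results}

\subsection{Preliminaries}
Let $T$ be the group of translations of $\F$, and identify $\F^\times$ with the group of multiplications. Then $T\rtimes M\le\aut(X)$. We record a well-known fact.

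\begin{lemma}\label{semilinear}
Let $g$ be an additive permutation of $\F$, and let $w,w'\in\F^\times$ satisfy $g(wx)=w'g(x)$ for all $x$. If the order of $w$ exceeds $\sqrt q$, then $g\in\GaL(1,q)$.
\end{lemma}

\begin{proof}
The element $w$ lies in no proper subfield, so $\F=\F_p[w]$. The map $x\mapsto g(x)/g(1)$ takes $P(w)$ to $P(w')$ for every $P\in\F_p[x]$. Hence it is a field automorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}
Let $G=\aut(X)$. By Lemma~\ref{normal}(1), the stabilizer $G_0$ acts faithfully on $M$. By Lemma~\ref{normal}(2), the scheme $\WL(X_M)$ is normal. Therefore $M$ is normal in $G_0$. Since $G=G_0T$, the normal closure of $M$ in $G$ is generated by the $T$-conjugates of $M$, and so equals $T\rtimes M$. Being the unique Sylow $p$-subgroup of this group, $T$ is normal in $G$. Thus every element of $G_0$ is additive and normalizes $M$. As $m>\sqrt q$, Lemma~\ref{semilinear} gives~\eqref{incl}.

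Now apply the $4$-dim WL. The restriction to $M$ of the residue at $(0,1)$ is an extension of $\WL(X_M)_1$. By Theorem~\ref{circ}(3), there is $\beta\in M$ such that the tuples $(0,1,\beta,x)$, $x\in M$, have pairwise distinct colors.

We claim that this remains true when $x$ runs over $\F$. Suppose that $(0,1,\beta,z)\equiv(0,1,\beta,z')$ with $z\ne z'$. By (W1) and the choice of $\beta$, both $z$ and $z'$ lie in $\F^\times\setminus M$. By (W3), for each $x\in M$ there is $x'$ with
$$
(0,1,\beta,x)\equiv(0,1,\beta,x')\quad\text{and}\quad(x,1,\beta,z)\equiv(x',1,\beta,z').
$$
The first equivalence gives $x'=x$. The second then shows that $x$ does not distinguish $z$ and $z'$. This contradicts Lemma~\ref{normal}(1).

Let $X'$ be a graph not distinguished from $X$ by the $4$-dim WL. By (W3), there are vertices $0',1',\beta'$ of $X'$ and a bijection $x\mapsto x'$ such that $(0,1,\beta,x)\equiv(0',1',\beta',x')$ for all $x\in\F$. By the claim, this condition determines $x'$ uniquely. Applying (W3) to this equivalence, we therefore get $(y,1,\beta,x)\equiv(y',1',\beta',x')$ for all $x,y$. By (W1), the bijection is an isomorphism.\qed

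\begin{remark}\label{sharp}
Let $r$ be a prime power, $q=r^4$ and $k=r+1$. Then $M$ is the set of nonzero singular vectors of an elliptic quadratic form over $\F_r$, see \cite[Example~3.3]{FHLX}. So $\aut(X)_0$ contains an orthogonal group of order $2r^2(r^4-1)>|\GaL(1,q)|$. Thus \eqref{incl} fails with $q=(k-1)^4$.
\end{remark}

\subsection{Proof of Theorem~\ref{main2}}
We keep the conventions of Section~\ref{sec:mult}; in particular, $q\ge(3k)^4$. Now $\equiv$ refers to the $3$-dim WL. Let $\cY$ be the residue at $0$. Then $\cY_M$ is a circulant scheme in which $D$ is a union of basic sets. By Lemma~\ref{normal}(2) and Theorem~\ref{circ}(2), there is a group $K$ of multipliers such that, for $x\in M$,
\begin{equation}\label{defK}
(0,1,x)\equiv(0,1,x')\quad\Longleftrightarrow\quad x'\in x^K.
\end{equation}
If $\beta$ is adjacent to $\alpha$, then $x\mapsto(x-\alpha)/(\beta-\alpha)$ is an automorphism of $X$. Hence, whenever $\beta$ and $\gamma$ are neighbors of $\alpha$,
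\begin{equation}\label{ratio}
(\alpha,\beta,\gamma)\equiv(\alpha',\beta',\gamma')\quad\Longrightarrow\quad
\frac{\gamma'-\alpha'}{\beta'-\alpha'}\in\Bigl(\frac{\gamma-\alpha}{\beta-\alpha}\Bigr)^K.
\end{equation}
Below we apply this both at $\alpha=0$ and at $\alpha=1$, and compare the results.

\begin{lemma}\label{galois}
Every element of $K$ is the restriction of an automorphism of $\F$.
\end{lemma}

\begin{proof}
By Lemma~\ref{fewbad} and averaging, there are $x\in D$ and $D_1\subseteq D$ such that $|D\setminus D_1|=o(|D|/k)$ and both $(x,y)$ and $(1-x,1-y)$ are rigid for all $y\in D_1$.

Let $j\in K$. Then $(0,1,x)\equiv(0,1,x^j)$ by~\eqref{defK}. By (W2), $(1,0,x)\equiv(1,0,x^j)$. So \eqref{ratio} gives $i\in K$ with $1-x^j=(1-x)^i$.

Let $y\in D_1$. By (W3) and (W2), there is a vertex $y'$ such that
\begin{align*}
(0,1,y)&\equiv(0,1,y'),&(0,x,y)&\equiv(0,x^j,y'),\\
(1,0,y)&\equiv(1,0,y'),&(1,x,y)&\equiv(1,x^j,y').
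\end{align*}
Applying~\eqref{ratio} to these four equivalences, we obtain
\begin{align*}
y'&\in y^K,&\frac{y'}{x^j}&\in\Bigl(\frac yx\Bigr)^K,\\
1-y'&\in(1-y)^K,&\frac{1-y'}{(1-x)^i}&\in\Bigl(\frac{1-y}{1-x}\Bigr)^K.
\end{align*}
By~\eqref{rigid}, the first row gives $y'=y^j$ and the second gives $1-y'=(1-y)^i$. Thus
\begin{equation}\label{ij}
1-y^j=(1-y)^i\qquad(y\in D_1).
\end{equation}
If both $y$ and $1/y$ lie in $D_1$, then
$$
-\frac{1-y^j}{y^j}=1-y^{-j}=\Bigl(1-\frac1y\Bigr)^i=-\frac{(1-y)^i}{y^i},
$$
and so $y^i=y^j$ by~\eqref{ij}. The number of such $y$ is $(1-o(1))|D|>3k\sqrt q$. Hence $i=j$ by Lemma~\ref{fix}. Now \eqref{ij} is the hypothesis of Lemma~\ref{additive}.
\end{proof}

\begin{lemma}\label{extension}
The restriction of $\cY$ to $\F^\times$ is an extension of $C(\F)$.
\end{lemma}

\begin{proof}
Call a pair $(u,v)$ of nonzero elements \emph{good} if $(0,u,v)\equiv(0,u',v')$ implies that $v'/u'$ is conjugate to $v/u$ under $\aut(\F)$. We must show that all pairs are good. By (W2), this property is symmetric in $u$ and $v$. By Lemma~\ref{galois} and~\eqref{ratio}, the pair $(u,v)$ is good if $u,v\in M$. It is also good if $u\in M$ and $v$ is adjacent to $u$: apply~\eqref{ratio} to the triple $(u,0,v)$, whose ratio is $1-v/u$.

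We claim that $(u,v)$ is good if there are more than $d^2\sqrt q$ elements $w$ for which $(u,w)$ and $(w,v)$ are good. Let $(0,u,v)\equiv(0,u',v')$. For each such $w$, property (W3) gives $w'$ and $\sigma,\tau\in\aut(\F)$ with $w'/u'=(w/u)^\sigma$ and $v'/w'=(v/w)^\tau$. Hence
$$
\frac{v'}{u'}=\Bigl(\frac vu\Bigr)^\tau\,\frac{(w/u)^\sigma}{(w/u)^\tau}.
$$
For fixed $\sigma\ne\tau$, this equation has fewer than $\sqrt q$ solutions $w$, because the kernel of $z\mapsto z^\sigma/z^\tau$ is the multiplicative group of a proper subfield. So $\sigma=\tau$ for some $w$, and the claim follows.

Let $u\in M$ and $v\in\F^\times$. Then every $w\in M\cap(v+M)$ is admissible in the claim. By Lemma~\ref{sums}, there are at least $q/k^2-2\sqrt q>d^2\sqrt q$ such elements, so $(u,v)$ is good. For arbitrary $u,v\in\F^\times$, every $w\in M$ is now admissible, and the claim applies again.
\end{proof}

Let $X'$ be a graph not distinguished from $X$ by the $3$-dim WL. As explained in Subsection~\ref{sec:wl}, matching the colors is an algebraic isomorphism from $\cY$ to the residue at some vertex $0'$ of $X'$. It takes the fiber $\{0\}$ to $\{0'\}$, and so restricts to the complements of these fibers. By Lemma~\ref{extension} and Theorem~\ref{sep}, this restriction is induced by a bijection $u\mapsto u'$. In other words, $(0,u,v)\equiv(0',u',v')$ for all $u,v\in\F^\times$. By (W1), this bijection together with $0\mapsto0'$ is an isomorphism from $X$ to $X'$.\qed

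\subsection{Proof of Theorem~\ref{main3}}
The upper bound is Theorem~\ref{main2}. The $2$-dim WL does not distinguish strongly regular graphs with equal parameters. So it suffices to show that $X$ is strongly regular and is not determined by its parameters.

Let $r$ be the least power of $p$ such that $k$ divides $r+1$. Since $k\ge3$, the order of $p$ modulo $k$ is $2\log_pr$. Hence $q=n^2$, where $n=r^t$ for some integer $t$. For odd $t$ we use the counting argument of~\cite{P25}. For even $t$, the argument given there starts from strongly regular graphs with parameters $\mathrm{NL}_1(n)$. Such graphs would have $\lambda=4-n$, so we use different ones.

\begin{lemma}\label{cayley}
Let $S=-S$ be a union of cosets of a nontrivial subgroup $M_0\le\F^\times$. If $\Cay(\F,S)$ is isomorphic to $X$, then $g(S)=M$ for some additive permutation $g$ of $\F$.
\end{lemma}

\begin{proof}
Choose an isomorphism $g$ from $\Cay(\F,S)$ to $X$ with $g(0)=0$. The group $T$ is the derived subgroup of $T\rtimes M_0\le\aut(\Cay(\F,S))$. By Theorem~\ref{main1}, $gTg^{-1}$ lies in the derived subgroup of $\AGaL(1,q)$, and hence in $\AGL(1,q)$. Therefore $gTg^{-1}=T$, and $g$ is additive.
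\end{proof}

\emph{Case 1: $t$ is odd.} Then $M$ is a union of $h=(n+1)/k$ cosets of $\F_n^\times$. Every union of $h$ such cosets defines the collinearity graph of a net of order $n$ and degree~$h$. All these graphs are strongly regular with the same parameters~\cite{BVM}. There are $\binom{n+1}{h}\ge2^h\ge2^{q^{1/4}}$ such unions, and at most $q^d\le2^{(\log_2q)^2}$ additive permutations of $\F$. For large $q$, Lemma~\ref{cayley} shows that one of the graphs is not isomorphic to $X$.

\smallskip
From now on $t$ is even, and $\nu=(n-1)/(r+1)$. The next lemma is a form of the construction of Carlet, Gong and Tan~\cite{CGT}. We include a proof for completeness.

\begin{lemma}\label{quadratic}
Let $V$ and $A$ be vector spaces of cardinality $q$ over $\F_{r^2}$ and $\F_r$, respectively. Let $P:V\to A$ satisfy the following conditions:
\begin{enumerate}
\item $B(u,v)=P(u+v)-P(u)-P(v)$ is $\F_r$-bilinear;
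\item $P(\lambda v)=\lambda^{r+1}P(v)$ for all $\lambda\in\F_{r^2}$;
\item $P$ vanishes only at $0$ and takes each of its other values exactly $r+1$ times.
\end{enumerate}
Put $S=P(V)\setminus\{0\}$. Then $S=-S$, $|S|=(q-1)/(r+1)$, and the sum over $S$ of any nontrivial character of $A$ equals $\nu$ or $\nu-n$.
\end{lemma}

\begin{proof}
The size of $S$ is given by (3). By (2), $S$ is invariant under $\F_r^\times$. So $S=-S$, and the sum $\phi(S)$ of a character $\phi$ over $S$ is a rational integer. Put
$$
E(\phi)=\sum_{v\in V}\phi(P(v))=1+(r+1)\phi(S).
$$
By (1) and (2), the set $V_0$ of all $v$ with $\phi(B(u,v))=1$ for every $u$ is an $\F_{r^2}$-subspace, say of dimension $c$. The restriction of $\phi\circ P$ to $V_0$ is a character. Hence $E(\phi)^2=q\sum_{v\in V_0}\phi(P(v))$ equals $0$ or $qr^{2c}$. Since $E(\phi)$ and $n$ are congruent to $1$ modulo $r+1$, we get $E(\phi)=n(-r)^c$. In particular,
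$$
(E(\phi)-n)(E(\phi)+rn)\ge0.
$$
By (3) and the orthogonality relations, $\sum_{\phi\ne1}E(\phi)=0$ and $\sum_{\phi\ne1}E(\phi)^2=rq(q-1)$. So the displayed products sum to zero over $\phi\ne1$, and each of them vanishes. Thus $E(\phi)\in\{n,-rn\}$, as required.
\end{proof}

Apply the lemma to $P(x)=x^{r+1}$ on $\F$. Then $S$ is the subgroup $M_0$ of index $r+1$ in $\F^\times$. The sums of a nontrivial additive character over the $r+1$ cosets of $M_0$ lie in $\{\nu,\nu-n\}$ and add up to $-1$. So exactly one of them equals $\nu-n$. (This is the uniform cyclotomy of~\cite{BMW}.)

Put $h=(r+1)/k$. Every union of $h$ cosets of $M_0$, and in particular $M$, thus defines a graph of order $q$ and degree $m$ whose nontrivial eigenvalues lie in $\{h\nu,h\nu-n\}$. All graphs with these properties are strongly regular with the same parameters.

\smallskip
\emph{Case 2: $t$ is even and $k<r+1$.} Since $\binom{r+1}{h}\ge r+1>k$, some union $S$ of $h$ cosets of $M_0$ is not a coset of $M$. Suppose that $\Cay(\F,S)$ is isomorphic to $X$, and take $g$ from Lemma~\ref{cayley}. Let $w$ generate $M_0$. Then $gwg^{-1}\in\aut(X)_0\le\GaL(1,q)$, so $gw^dg^{-1}$ is a multiplication. The order of $w^d$ is at least $(q-1)/((r+1)d)$. This exceeds $\sqrt q$ for large $q$, because $r\le q^{1/4}$. By Lemma~\ref{semilinear}, $g\in\GaL(1,q)$. Hence $S=g^{-1}(M)$ is a coset of $M$, a contradiction.

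\smallskip
\emph{Case 3: $t$ is even and $k=r+1$.} Here $\F_{r^2}\subseteq\F_n$. Choose $\alpha\in\F_n^\times$ that is not an $(r+1)$th power. Let $V=A=\F_n^2$, where $\lambda\in\F_{r^2}$ acts on $V$ by $(x,y)\mapsto(\lambda x,\lambda^ry)$, and put
$$
P(x,y)=(x^{r+1}+\alpha y^{r+1},\ xy).
$$
For $r=2$, this is one of the functions of Zhou and Pott~\cite{ZP}.

Conditions (1) and (2) of Lemma~\ref{quadratic} are immediate. If $P(x,y)=(u,v)$, then $x^{r+1}$ and $\alpha y^{r+1}$ are the two roots of $z^2-uz+\alpha v^{r+1}$. By the choice of $\alpha$, the pair $(u,v)$ therefore determines $x^{r+1}$ and $y^{r+1}$. As it also determines $xy$, the preimage of $(u,v)$ is $\{(\omega x,\omega^{-1}y):\omega^{r+1}=1\}$. This proves (3). So the graph $X'=\Cay(A,P(V)\setminus\{0\})$ is strongly regular with the same parameters as $X$.

Let $\omega$ have order $r+1$. If $P(x,y)=(u,v)$, then $P(\omega x,y)=(u,\omega v)$. Thus $(u,v)\mapsto(u,\omega v)$ is an automorphism of $X'$ of order $r+1\ge3$ with exactly $\sqrt q$ fixed points. However, an element of $\AGaL(1,q)$ with exactly $\sqrt q$ fixed points is conjugate to a field automorphism, and so has order $2$. By Theorem~\ref{main1}, $X'$ is not isomorphic to $X$.\qed

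\subsection{Proof of Corollary~\ref{vls}}
For a Van Lint--Schrijver graph, $-1$ is a power of $p$ modulo $k$, and $k-1$ divides $d$. Hence $k\le1+\log_2q$, and so $q\ge\max\{q_1,k^{47}\}$ once $q$ exceeds an absolute constant. Only finitely many graphs have smaller order, and Theorem~\ref{main3} applies to all the others.\qed

\end{document}
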